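\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setenumerate[1]{label=(\roman{*}), ref=(\roman{*})}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{mainthm*}{Main theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newenvironment{claim}{\vskip 1mm\par\noindent\underline{Claim:}}{}
\newenvironment{claimproof}{\vskip 1mm\par\noindent\underline{Proof:}}{\hfill $\blacksquare$\vskip 1mm}

\numberwithin{equation}{section}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\conv}{conv}
\newcommand{\F}{\mathcal{F}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
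\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Duality of Lipschitz-free spaces over subsets of trees]{Duality of Lipschitz-free spaces over subsets of $\R$-trees and non-separable ultrametric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We characterise in metric terms the closed subsets $M$ of a complete
  $\R$-tree for which the Lipschitz-free space $\F(M)$ is $1$-complemented in
  its bidual. Neither separability nor properness is assumed. If $M$ has length
  zero, then the same condition characterises when $\F(M)$ is a dual Banach
  space. In particular, the Lipschitz-free space over an arbitrary complete
  ultrametric space is a dual if and only if the space is spherically complete
  and contains no dyadic tree of balls with radii bounded away from zero. This
  extends a theorem of Abrahamsen, Lima, and Ostrak on separable ultrametric
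  spaces. We also show that spherical completeness alone is sufficient for
  ultrametric spaces of density less than the continuum, but not for those of
  density continuum.
\end{abstract}

\maketitle

\section{Introduction}

For a metric space $M$ with a base point $0$, let $\Lip_0(M)$ be the space of
real-valued Lipschitz functions on $M$ that vanish at $0$, normed by the least
Lipschitz constant. The evaluation functionals $\delta_x$, $x\in M$, generate a
closed subspace $\F(M)$ of $\Lip_0(M)^*$. This is the \emph{Lipschitz-free
space} over $M$, and its dual is $\Lip_0(M)$. We are interested in when $\F(M)$
is itself isometric to a dual space and, more generally, when it is
$1$-complemented in its bidual.

For proper $M$, the first question was settled by Aliaga, Gartland, Petitjean,
and Proch\'azka \cite[Theorem~3.2]{AGPP}: a predual exists exactly when $M$ is
purely $1$-unrectifiable. Proper ultrametric spaces and proper subsets of
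$\R$-trees had been treated earlier in \cite{Dalet} and \cite[Section~4]{APP},
respectively. On the second question, C\'uth, Kalenda, and Kaplick\'y
\cite{CKK} proved that $\F(\ell_2^n)$ is $1$-complemented in its bidual; see
\cite{BGLMPS2,CK} for recent work on free spaces over Banach spaces. Braga,
Gartland, Lancien, Motakis, Perneck\'a, and Schlumprecht showed that the
stronger property of being $L$-embedded holds over proper geodesic spaces of
locally finite length \cite{BGLMPS2}, and that it passes to compact subsets and
to geodesically closed subsets \cite{BGLMPS1}.

The result closest to ours is due to Abrahamsen, Lima, and Ostrak \cite{ALO}.
For a complete \emph{separable ultrametric} space $M$, they proved that $\F(M)$
is a dual if and only if it is $1$-complemented in its bidual, if and only if
$M$ is spherically complete. Their proof that spherical completeness is
necessary does not use separability. In this paper we remove separability from
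the characterisation, and we replace ultrametric spaces by arbitrary subsets of
$\R$-trees. By a theorem of Godard \cite{Godard}, these are exactly the metric
spaces whose free space embeds isometrically into an $L_1$-space.

Call a metric space $M$ \emph{ball-compact} if every family of closed balls in
$M$ with the finite intersection property has a common point. For ultrametric
spaces this is spherical completeness, and for Banach spaces it is known as the
finite-infinite intersection property (see e.g.\ \cite{GK}). We need a version
in which the common points are controlled. We say that $M$ is \emph{separably
ball-compact} if for every separable $A\subset M$ there is a separable
$N\subset M$ such that every family of closed balls in $M$ that have their
centres in $A$ and have the finite intersection property has a common point in
$N$. Similarly, a subset $M$ of a metric space $T$ is \emph{proximinal} if every
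point of $T$ has a nearest point in $M$. We say that it is \emph{separably
proximinal} if for every separable $S\subset T$ there is a separable
$N\subset M$ such that for every $t\in S$ some $x\in N$ satisfies
$d(t,x)=d(t,M)$. The length measure of an $\R$-tree is denoted by $\lambda$.

\begin{mainthm*}
  For a nonempty closed subset $M$ of a complete $\R$-tree $T$, the following
  conditions are equivalent:
  \begin{enumerate}
  \item\label{main:i} $\F(M)$ is isometric to $L_1(M,\lambda)\oplus_1Y^*$ for
    some Asplund space $Y$;
  \item\label{main:ii} $\F(M)$ is $1$-complemented in $\F(M)^{**}$;
  \item\label{main:iii} $\F(M)$ is ball-compact;
  \item\label{main:iv} $M$ is separably proximinal in $T$;
  \item\label{main:v} $M$ is separably ball-compact.
  \end{enumerate}
  If $\lambda(M)=0$, then they hold if and only if $\F(M)$ is a dual Banach
  space.
\end{mainthm*}

\noindent
For separable $M$, it follows that $\F(M)$ is a dual if and only if $M$ is
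proximinal and has length zero. For ultrametric spaces, condition~\ref{main:v}
can be made more concrete. By a \emph{thick dyadic tree of balls} we mean a
family of closed balls $B_\sigma$, indexed by the finite sequences of zeros and
ones, such that $B_{\sigma0}$ and $B_{\sigma1}$ are disjoint subsets of
$B_\sigma$ for every $\sigma$, and such that the radii are bounded away from
zero.

\begin{thm*}
  For a complete ultrametric space $M$ of any density, the following conditions
  are equivalent:
  \begin{enumerate}
  \item $\F(M)$ is a dual Banach space;
  \item $\F(M)$ is $1$-complemented in $\F(M)^{**}$;
  \item $M$ is spherically complete and contains no thick dyadic tree of balls.
  \end{enumerate}
\end{thm*}

\noindent
Consequently, the characterisation in \cite{ALO} remains true for spaces of
density less than the continuum $\mathfrak c$. Example~\ref{ex:cantor} shows
that it fails for density $\mathfrak c$.

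The equivalence \ref{main:iv}$\Leftrightarrow$\ref{main:v} of the Main theorem
is purely metric and is proved in Section~\ref{sec:prelim}. In
Section~\ref{sec:nondual} we prove
\ref{main:iii}$\Rightarrow$\ref{main:iv}. As in \cite{ALO}, we start from a
limit along an ultrafilter, but we have to use probability measures in place of
single points, and we finish with an optimal transport argument. The predual is
constructed in Section~\ref{sec:dual}. It comes from a selection of nearest
points that develops the rule ``take the nearest point of least index'' of
C\'uth and Doucha \cite{CD}, on which the predual in \cite{ALO} is also based.
Section~\ref{sec:ultra} deals with ultrametric spaces.

One case of the duality question is not decided here. If $M$ is non-separable,
separably proximinal, and of positive length, then $\F(M)$ has no Asplund
predual, but it may have other preduals (Example~\ref{ex:C01}). We do not
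characterise when it does.

\section{Preliminaries}
\label{sec:prelim}

All Banach spaces are real, and $B_X$ is the closed unit ball of $X$. In a
metric space, $B[x,r]$ is the closed ball with centre $x$ and radius $r$. If
$0\in N\subset M$, then McShane's extension theorem allows us to regard $\F(N)$
as a subspace of $\F(M)$. Up to isometry, $\F(M)$ does not depend on the base
point. The \emph{molecules} of $\F(M)$ are the elements
$m_{x,y}=(\delta_x-\delta_y)/d(x,y)$ with $x\neq y$. A subspace $Y$ of
$\Lip_0(M)$ is \emph{norming} if $\|\mu\|=\sup_{f\in B_Y}f(\mu)$ for all
$\mu\in\F(M)$.

A Banach space is \emph{Asplund} if all its separable subspaces have separable
duals. We use the following classical facts.
\begin{enumerate}[label=(F\arabic*), ref=(F\arabic*)]
\item\label{F:rode} If the set of extreme points of $B_{Z^*}$ is norm
  separable, then $Z^*$ is separable (see \cite{Rode} or \cite{Godefroy}).
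\item\label{F:kmp} A Banach space $Y$ is Asplund if and only if $Y^*$ has the
  Radon--Nikod\'ym property. In that case $B_{Y^*}$ is the norm closed convex
  hull of its extreme points \cite[Chapter~VII]{DU}.
\item\label{F:ot} Let $X$ be a complete separable pointed metric space, and let
  $\mathcal P_1(X)$ be the set of Borel probability measures on $X$ with finite
  first moment. For $\nu\in\mathcal P_1(X)$, put
  $\hat\nu=\int\delta_x\,d\nu(x)\in\F(X)$. Then $\|\hat\nu-\hat\sigma\|$ is the
  minimum of $\int d(x,y)\,d\gamma(x,y)$ over the probability measures $\gamma$
  with marginals $\nu$ and $\sigma$, and $\mathcal P_1(X)$ is complete in this
  metric \cite[Theorem~4.1, Remark~6.5, and Theorem~6.18]{Villani}. In
  particular, every element of $\overline{\conv}\{\delta_x\colon x\in X\}$ is
  of the form $\hat\sigma$.
\end{enumerate}

\subsection{Preliminaries on \texorpdfstring{$\R$}{R}-trees.}
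An \emph{$\R$-tree} is a metric space $T$ in which any two points $s,t$ are
joined by a unique arc $[s,t]$, and this arc is isometric to a real interval.
We refer to \cite[Chapter~3]{Evans} for background. A \emph{subtree} is a
nonempty convex subset of $T$. The convex hull of a finite set is compact, and
the closed convex hull of a separable set is separable. The components of an
open subset of $T$ are open subtrees. Two points $x,y\neq c$ lie in the same
component of $T\setminus\{c\}$ if and only if $c\notin[x,y]$, and in that case
$(c,x]\cap(c,y]\ne\emptyset$.

From now on, $T$ is a complete $\R$-tree and $M$ is a closed subset of $T$
containing the base point $0$.

If $S$ is a closed subtree, then each $x\in T$ has a unique nearest point
$\pi_Sx$ in $S$. We have $\pi_Sx\in[x,s]$ for all $s\in S$, and
\begin{equation}\label{eq:gate}
  d(x,y)=d(x,\pi_Sx)+d(\pi_Sx,\pi_Sy)+d(\pi_Sy,y)
  \quad\text{if }\pi_Sx\neq\pi_Sy.
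\end{equation}
Every separable subtree $S$ contains a countable set $Q$ that meets $(s,t)$ for
all distinct $s,t\in S$. Indeed, take a countable dense set $D\subset S$, and
then a countable dense subset of $[a,b]$ for each pair $a,b\in D$. We call such
a set $Q$ \emph{segment-dense} in $S$.

A subset $E$ of $T$ is measurable if its intersection with every segment is
Lebesgue measurable. Its \emph{length} $\lambda(E)$ is then the supremum of the
Lebesgue measures of its intersections with finite disjoint unions of segments.
Godard \cite{Godard} showed that $\delta_t\mapsto\one_{[0,t]}$ extends to a
linear isometry $J$ of $\F(T)$ onto $L_1(T,\lambda)$.

The first lemma is a form of the known compactness of bounded sets in the
observers' topology (cf.\ \cite{CHL}). We include the short proof.

\begin{lem}\label{lem:limit}
  Let $(x_i)_{i\in I}$ be a family in $T$ and let $\UU$ be an ultrafilter on
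  $I$ with $\lim_\UU d(x_i,0)<\infty$. There exist $s\in T$ and $\rho\geq0$
  such that
  \begin{enumerate}
  \item\label{lim:i} $\lim_\UU d(x_i,z)=\rho+d(s,z)$ for all $z\in T$;
  \item\label{lim:ii} $\lim_\UU\pi_Gx_i=s$ for every compact subtree $G$
    containing $s$;
  \item\label{lim:iii} if $c\neq s$, then $x_i$ and $s$ are in the same
    component of $T\setminus\{c\}$ for $\UU$-almost all $i$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $g(z)=\lim_\UU d(x_i,z)$ and $\rho=\inf g$. If $G$ is a compact subtree
  and $s_G=\lim_\UU\pi_Gx_i$, then
  \begin{equation}\label{eq:sG}
    g(z)=g(s_G)+d(s_G,z)\qquad\text{for all }z\in G.
  \end{equation}
  Taking $G=[z,w]$ gives $g(z)+g(w)\geq2\rho+d(z,w)$ for all $z,w\in T$. Hence
  a minimising sequence for $g$ is Cauchy, and its limit $s$ satisfies
  $g(s)=\rho$. With $w=s$ we get $g(z)\geq\rho+d(s,z)$. The reverse inequality
  holds because $g$ is $1$-Lipschitz, so \ref{lim:i} is proved. For
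  \ref{lim:ii}, put $z=s$ in \eqref{eq:sG}. For \ref{lim:iii}, apply
  \ref{lim:ii} to $G=[s,c]$ and note that $c\in[x_i,s]$ implies $\pi_Gx_i=c$.
\end{proof}

\begin{lem}\label{lem:norm}
  Let $S$ be a closed subtree containing $0$, let $w\in\F(S)$, let
  $x_1,\dots,x_n\in T$, and let $a_1,\dots,a_n\geq0$. Then
  \[
    \Bigl\|\sum_ja_j\delta_{x_j}-w\Bigr\|
    =\sum_ja_jd(x_j,S)+\Bigl\|\sum_ja_j\delta_{\pi_Sx_j}-w\Bigr\|.
  \]
\end{lem}

\begin{proof}
  The triangle inequality gives ``$\leq$''. If $f\in B_{\Lip_0(S)}$, then
  $f\circ\pi_S+d(\cdot,S)$ is an extension of $f$ to $T$, and it is
  $1$-Lipschitz by \eqref{eq:gate}. Testing against these extensions gives
  ``$\geq$''.
\end{proof}

\subsection{Preliminaries on nearest points.}
For $s,t\in T$, we write
\[
  h(t)=d(t,M),\qquad P(t)=\{x\in M\colon d(t,x)=h(t)\},
\]
and
\[
  t\preceq s\quad\text{if}\quad h(t)=d(t,s)+h(s).
\]
Thus $P(t)=\{x\in M\colon t\preceq x\}$. Since $h$ is $1$-Lipschitz, $\preceq$
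is a partial order, and
\begin{equation}\label{eq:order}
  t\preceq u\preceq s\iff t\preceq s\text{ and }u\in[t,s].
\end{equation}
In particular, $t\preceq s$ implies $P(s)\subset P(t)$.

The following configuration is the only thing that can prevent a proximinal set
from being separably proximinal.

\begin{defn}
  A \emph{Cantor comb} for $M$ is a pair $(S,K)$, where $S$ is a closed subtree
  containing $0$, the set $K\subset S\setminus M$ is homeomorphic to the Cantor
  set, and $\pi_S(P(t))=\{t\}$ for all $t\in K$.
\end{defn}

\begin{lem}\label{lem:comb}
  The following statements hold.
  \begin{enumerate}
  \item\label{comb:i} If $(S,K)$ is a Cantor comb, then a separable subset of
    $M$ meets $P(t)$ for at most countably many $t\in K$.
  \item\label{comb:ii} If $M$ is proximinal and has no Cantor comb, then $M$ is
    separably proximinal.
  \end{enumerate}
\end{lem}

\begin{proof}
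  \ref{comb:i}. By \eqref{eq:gate}, the sets $P(t)$, $t\in K$, are at mutual
  distance at least $2\min_Kh>0$.

  \ref{comb:ii}. It is enough to consider a closed separable subtree $S$
  containing $0$. Let $Q$ be segment-dense in $S$ and put
  \[
    E=\{t\in S\setminus M\colon h(t)<d(t,q)+h(q)\text{ for all }q\in Q\}.
  \]
  Let $t\in E$ and $x\in P(t)$. If $\pi_Sx\neq t$, then there is
  $q\in Q\cap(t,\pi_Sx)\subset[t,x]$, and \eqref{eq:order} gives $t\preceq q$,
  which is impossible. Hence $\pi_S(P(t))=\{t\}$ for all $t\in E$.

  The set $E$ is $G_\delta$ in the complete separable space $S$. If it were
  uncountable, it would contain a copy $K$ of the Cantor set
  \cite[Corollary~6.5]{Kechris}, and $(S,K)$ would be a Cantor comb. So $E$ is
  countable. Let $N$ consist of $S\cap M$ and one point of $P(u)$ for each
  $u\in E\cup Q$. Then $N$ is separable. If $t\in S\setminus(M\cup E)$, then
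  $t\preceq q$ for some $q\in Q$, and so $P(q)\subset P(t)$. Therefore $N$
  meets $P(t)$ for every $t\in S$.
\end{proof}

\begin{prop}\label{prop:metric}
  The set $M$ is proximinal if and only if it is ball-compact. It is separably
  proximinal if and only if it is separably ball-compact.
\end{prop}

\begin{proof}
  Let $\emptyset\neq A\subset M$, let $S$ be the closed convex hull of $A$, and
  suppose that $N\subset M$ meets $P(t)$ for all $t\in S$. Consider a nonempty
  family of closed balls in $M$ with centres in $A$ and with the finite
  intersection property. Take an ultrafilter on $M$ that contains these balls,
  and let $s$ and $\rho$ be given by Lemma~\ref{lem:limit}. Then
  $h(s)\leq\rho$, and $\rho+d(s,a)\leq r$ for every ball $B[a,r]$ in the
  family. Let $t=\pi_Ss$ and $y\in P(t)\cap N$. For every such ball,
  \[
    d(y,a)\leq h(t)+d(t,a)\leq\rho+d(s,t)+d(t,a)=\rho+d(s,a)\leq r.
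  \]
  This proves both ``only if'' statements.

  Now assume that $M$ is ball-compact or separably ball-compact, and let
  $t\in T$. Choose $x_n\in M$ with $d(x_n,t)\to h(t)$ and a free ultrafilter
  $\UU$ on $\N$. With $s$ and $\rho$ from Lemma~\ref{lem:limit}, we have
  $h(t)=\rho+d(s,t)$. Each of the balls
  \[
    B[x_n,\rho+d(s,x_n)+\eps],\qquad n\in\N,\ \eps>0,
  \]
  contains $x_m$ for $\UU$-almost all $m$. Hence they have a common point
  $y\in M$. Passing to the limit in $d(x_n,y)\leq\rho+d(s,x_n)$ gives
  $\rho+d(s,y)\leq2\rho$. Thus $d(t,y)\leq d(t,s)+\rho=h(t)$, and $M$ is
  proximinal.

  Finally, assume that $M$ is separably ball-compact. By
  Lemma~\ref{lem:comb}~\ref{comb:ii}, it remains to rule out a Cantor comb
  $(S,K)$. Given one, choose $x_t\in P(t)$ for each $t\in K$ and a countable
  dense set $D\subset K$. Let $N$ be the separable set associated with
  $A=\{x_t\colon t\in D\}$. Fix $t\in K$ and take distinct $t_n\in D$ with
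  $t_n\to t$. The balls $B[x_{t_n},d(x_{t_n},x_t)]$ all contain $x_t$, so they
  have a common point $y\in N$. For large $n$ we have $t_n\neq\pi_Sy$, and then
  \eqref{eq:gate} gives
  \[
    d(y,t_n)+h(t_n)=d(y,x_{t_n})\leq d(x_t,x_{t_n})\leq h(t)+d(t,t_n)+h(t_n).
  \]
  Letting $n\to\infty$, we get $y\in P(t)$. So $N$ meets $P(t)$ for every
  $t\in K$, contrary to Lemma~\ref{lem:comb}~\ref{comb:i}.
\end{proof}

\section{Non-dual Lipschitz-free spaces over subsets of \texorpdfstring{$\R$}{R}-trees}
\label{sec:nondual}

The goal of this section is the implication
\ref{main:iii}$\Rightarrow$\ref{main:iv} of the Main theorem. Since $h$
vanishes on $M$, a compactly supported probability measure $\nu$ on $T$
satisfies $\|\hat\nu-\phi\|\geq\int h\,d\nu$ for all $\phi\in\F(M)$. We first
show that equality forces nearest points to exist.

\begin{lem}\label{lem:transport}
  Let $\nu$ be a Borel probability measure on a compact set
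  $K\subset T\setminus M$, and suppose that $\|\hat\nu-\phi\|\leq\int h\,d\nu$
  for some $\phi\in\F(M)$. Then there is a separable set $N\subset M$ such that
  $\{t\in K\colon P(t)\cap N\neq\emptyset\}$ is not $\nu$-null.
\end{lem}

\begin{proof}
  Choose a closed separable set $N\subset M$ with $0\in N$ and $\phi\in\F(N)$.

  \begin{claim}
    $\phi\in\overline{\conv}\{\delta_x\colon x\in N\}$.
  \end{claim}
  \begin{claimproof}
    Otherwise, there is $g\in B_{\Lip_0(N)}$ with $g(\phi)<m:=\inf_Ng$. Since
    $K$ is compact and $h>0$ on $K$, we can choose $\eta\in(0,1]$ with
    $\eta(d(t,0)-m)\leq h(t)$ for all $t\in K$. Define $f=h$ on $K$ and
    $f=\eta(g-m)$ on $N$. For $t\in K$ and $x\in N$, we have
    $f(t)-f(x)\leq h(t)\leq d(t,x)$ and
    \[
      f(x)\leq\eta\bigl(d(x,t)+d(t,0)-m\bigr)\leq d(x,t)+f(t).
    \]
    So $f$ is $1$-Lipschitz on $K\cup N$. The function $f-f(0)$ equals
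    $h+\eta m$ on $K$ and $\eta g$ on $N$. Hence
    \[
      \|\hat\nu-\phi\|\geq\int h\,d\nu+\eta m-\eta g(\phi)>\int h\,d\nu,
    \]
    contrary to the assumption.
  \end{claimproof}

  By \ref{F:ot}, $\phi=\hat\sigma$ for some $\sigma\in\mathcal P_1(N)$, and
  there is a probability measure $\gamma$ on $K\times N$ with marginals $\nu$
  and $\sigma$ such that
  \[
    \int d(t,x)\,d\gamma(t,x)=\|\hat\nu-\hat\sigma\|\leq\int h(t)\,d\gamma(t,x).
  \]
  As $d(t,x)\geq h(t)$ on $K\times N$, we get $x\in P(t)$ for $\gamma$-almost
  every $(t,x)$. The conclusion follows because the first marginal of $\gamma$
  is $\nu$.
\end{proof}

\begin{prop}\label{prop:necessary}
  If $\F(M)$ is ball-compact, then $M$ is separably proximinal.
\end{prop}

\begin{proof}
  Fix a free ultrafilter $\UU$ on $\N$.

  \begin{claim}
    Let $\nu$ be a Borel probability measure on a compact subset of
    $T\setminus M$ and let $\rho=\int h\,d\nu$. Suppose that a sequence
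    $(\mu_n)$ in $\F(M)$ satisfies
    \begin{equation}\label{eq:type}
      \lim_\UU\|\mu_n-w\|=\rho+\|\hat\nu-w\|
    \end{equation}
    for all finitely supported $w\in\F(T)$. Then the conclusion of
    Lemma~\ref{lem:transport} holds for $\nu$.
  \end{claim}
  \begin{claimproof}
    By density, \eqref{eq:type} holds for all $w\in\F(T)$. Each of the balls
    $B[w,\rho+\|\hat\nu-w\|+\eps]$ of $\F(M)$, where $w\in\F(M)$ and $\eps>0$,
    contains $\mu_n$ for $\UU$-almost all $n$. Hence these balls have a common
    point $\phi\in\F(M)$. Using \eqref{eq:type} with $w=\phi$ and with
    $w=\hat\nu$, we get
    \[
      \rho+\|\hat\nu-\phi\|=\lim_\UU\|\mu_n-\phi\|
      \leq\rho+\lim_\UU\|\hat\nu-\mu_n\|=2\rho.
    \]
    So Lemma~\ref{lem:transport} applies.
  \end{claimproof}

  We first show that $M$ is proximinal. Let $t\in T$, choose $x_n\in M$ with
  $d(x_n,t)\to h(t)$, and let $s$ and $\rho$ be given by Lemma~\ref{lem:limit}.
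  Then
  \[
    h(s)\leq\lim_\UU d(x_n,s)=\rho=h(t)-d(s,t)\leq h(s).
  \]
  Thus $\rho=h(s)$ and $t\preceq s$, so it is enough to show that
  $P(s)\neq\emptyset$. We may assume that $s\notin M$. Given a finitely
  supported $w\in\F(T)$, choose a compact subtree $G$ containing $0$, $s$, and
  the support of $w$. By Lemmas~\ref{lem:norm}
  and~\ref{lem:limit}~\ref{lim:ii},
  \[
    \lim_\UU\|\delta_{x_n}-w\|
    =\lim_\UU\bigl(d(x_n,\pi_Gx_n)+\|\delta_{\pi_Gx_n}-w\|\bigr)
    =\rho+\|\delta_s-w\|.
  \]
  The Claim, applied to the Dirac measure at $s$, gives $P(s)\neq\emptyset$.

  By Lemma~\ref{lem:comb}~\ref{comb:ii}, it remains to rule out a Cantor comb
  $(S,K)$. Given one, let $\nu$ be a non-atomic Borel probability measure on
  $K$ and choose $x_t\in P(t)$ for each $t\in K$. There are probability
  measures $\nu_n$ on $K$ with pairwise disjoint finite supports such that
  $\|\hat\nu_n-\hat\nu\|\leq1/n$. To obtain $\nu_n$, partition $K$ into
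  finitely many nonempty relatively clopen sets of diameter at most $1/n$, and
  move the mass of each set to one of its points that has not been used before.
  Put
  \[
    \mu_n=\sum_{t\in K}\nu_n(\{t\})\,\delta_{x_t}\in\F(M).
  \]

  Let $w\in\F(T)$ be supported on a finite set $F$, and consider the closed
  subtree $S'=S\cup\bigcup_{a\in F}[\pi_Sa,a]$. If $t\in K\setminus\pi_S(F)$,
  then $\pi_Sx_t=t$ and \eqref{eq:gate} show that $\pi_{S'}x_t=t$. For large
  $n$ the support of $\nu_n$ misses $\pi_S(F)$, and then Lemma~\ref{lem:norm}
  gives
  \[
    \|\mu_n-w\|=\int h\,d\nu_n+\|\hat\nu_n-w\|.
  \]
  Since $h\in\Lip_0(T)$ and $\hat\nu_n\to\hat\nu$, this proves
  \eqref{eq:type}. By the Claim, and because countable sets are $\nu$-null,
  some separable subset of $M$ meets $P(t)$ for uncountably many $t\in K$. This
  contradicts Lemma~\ref{lem:comb}~\ref{comb:i}.
\end{proof}

Proximinality alone is not enough, as the following example shows.

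\begin{exmp}
  Let $T$ be obtained from $[0,1]$ by attaching a segment of length $1$ at
  every point $t\in[0,1]$. Let $M$ be the set of the free endpoints $x_t$ of
  these segments, so that $d(x_s,x_t)=2+|s-t|$ for $s\neq t$. Every point of
  $[t,x_t]$ has $x_t$ as its only nearest point in $M$. Hence $M$ is proximinal
  but not separably proximinal. By Proposition~\ref{prop:necessary}, $\F(M)$ is
  not ball-compact, and in particular it is not a dual space.
\end{exmp}

\section{Dual Lipschitz-free spaces over subsets of \texorpdfstring{$\R$}{R}-trees}
\label{sec:dual}

We now restate the Main theorem and reduce it to two propositions, whose proofs
take up the rest of the section.

\begin{thm}\label{thm:main}
  For a nonempty closed subset $M$ of a complete $\R$-tree $T$, the following
  conditions are equivalent:
  \begin{enumerate}
  \item\label{t:i} $\F(M)$ is isometric to $L_1(M,\lambda)\oplus_1Y^*$ for some
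    Asplund space $Y$;
  \item\label{t:ii} $\F(M)$ is $1$-complemented in $\F(M)^{**}$;
  \item\label{t:iii} $\F(M)$ is ball-compact;
  \item\label{t:iv} $M$ is separably proximinal in $T$;
  \item\label{t:v} $M$ is separably ball-compact.
  \end{enumerate}
  If $\lambda(M)=0$, then they hold if and only if $\F(M)$ is a dual Banach
  space.
\end{thm}

\begin{proof}
  Dual spaces and $L_1$-spaces are $1$-complemented in their biduals (for the
  latter, see \cite[Section~IV.1]{HWW}), which gives
  \ref{t:i}$\Rightarrow$\ref{t:ii}. For \ref{t:ii}$\Rightarrow$\ref{t:iii},
  take a family of closed balls in $\F(M)$ with the finite intersection
  property. The corresponding balls of $\F(M)^{**}$ have a common point by
  weak$^*$ compactness, and a norm one projection maps this point into each of
  the original balls. Proposition~\ref{prop:necessary} is
  \ref{t:iii}$\Rightarrow$\ref{t:iv}, and Proposition~\ref{prop:metric} gives
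  \ref{t:iv}$\Leftrightarrow$\ref{t:v}.

  The implication \ref{t:iv}$\Rightarrow$\ref{t:i} is proved in
  Proposition~\ref{prop:predual} when $\lambda(M)=0$, and in
  Proposition~\ref{prop:general} in general. For the last statement, note that
  if $\lambda(M)=0$, then \ref{t:i} implies that $\F(M)$ is a dual, and this in
  turn implies \ref{t:ii}.
\end{proof}

\begin{cor}\label{cor:separable}
  The space $\F(M)$ is the dual of an Asplund space if and only if $M$ is
  separably proximinal and $\lambda(M)=0$. If $M$ is separable, then
  \begin{enumerate}
  \item $\F(M)$ is $1$-complemented in its bidual if and only if $M$ is
    proximinal, or equivalently, ball-compact;
  \item $\F(M)$ is a dual space if and only if $M$ is proximinal and
    $\lambda(M)=0$.
  \end{enumerate}
\end{cor}

\begin{proof}
  If $\lambda(M)>0$, then $L_1(M,\lambda)$ contains $L_1[0,1]$ and fails the
  Radon--Nikod\'ym property. So the first statement follows from
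  Theorem~\ref{thm:main} and \ref{F:kmp}. For the rest, use
  Proposition~\ref{prop:metric}, and note that a separable proximinal set is
  separably proximinal and that every predual of a separable space is Asplund.
\end{proof}

\subsection{A predual for sets of length zero}
In this subsection we assume that $M$ is separably proximinal and that
$\lambda(M)=0$.

We begin by selecting nearest points in a coherent way. Starting from $t$, we
move towards the base point for as long as $h$ decreases at unit speed. Only
then do we take the first nearest point in a fixed well-ordering of $M$. The
initial move is what secures property~\ref{sel:iii} below.

\begin{lem}\label{lem:selection}
  There is a map $p\colon T\to M$ such that
  \begin{enumerate}
  \item\label{sel:i} $p(t)\in P(t)$ for all $t\in T$;
  \item\label{sel:ii} $p$ is constant on $[t,p(t)]$ for all $t\in T$;
  \item\label{sel:iii} $p(S\setminus M)$ is countable for every separable
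    $S\subset T$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Fix a well-ordering of $M$. For $t\in T$, the set
  $\{s\in[0,t]\colon t\preceq s\}$ is closed, so by \eqref{eq:order} it is a
  segment $[b(t),t]$. Moreover, \eqref{eq:order} shows that
  \begin{equation}\label{eq:b}
    b(s)=b(t)\qquad\text{for all }s\in[b(t),t].
  \end{equation}
  Define
  \[
    p(t)=\min P(b(t)).
  \]
  Since $t\preceq b(t)\preceq p(t)$, we have \ref{sel:i}, and also
  $b(t)\in[t,p(t)]$.

  \begin{claim}
    If $b(u)=u$ and $u\preceq s$, then $u\in[0,s]$ and $b(s)=s$.
  \end{claim}
  \begin{claimproof}
    We may assume that $s\neq u$. The point $m=\pi_{[0,s]}u$ lies in both
    $[u,s]$ and $[0,u]$. Hence $u\preceq m$, and $b(u)=u$ forces $m=u$. Thus
    $u\in[0,s]$. If $b(s)\neq s$, then the subsegments $[u,s]$ and $[b(s),s]$
    of $[0,s]$ share a point $v\neq s$. By \eqref{eq:order},
    $v\preceq s\preceq v$, which is impossible.
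  \end{claimproof}

  \ref{sel:ii}. If $s\in[t,b(t)]$, then $p(s)=p(t)$ by \eqref{eq:b}. Let
  $s\in[b(t),p(t)]$, so that $b(t)\preceq s\preceq p(t)$. Since
  $b(b(t))=b(t)$, the Claim gives $b(s)=s$, and hence $p(s)=\min P(s)$. As
  $p(t)\in P(s)\subset P(b(t))$, we again get $p(s)=p(t)$.

  \ref{sel:iii}. Choose a separable set $N\subset M$ that meets $P(t)$ for all
  $t\in S$, and let $Q$ be segment-dense in the convex hull of
  $S\cup N\cup\{0\}$. For $q\in Q$, put
  \[
    L_q=\{u\in T\colon b(u)=u\text{ and }u\preceq q\}.
  \]
  By the Claim, $L_q\subset[0,q]$. If $u,v\in L_q$ and $d(0,u)\leq d(0,v)$,
  then $v\in[u,q]$ and so $u\preceq v$. Hence $P(v)\subset P(u)$, and
  $p(u)\leq p(v)$ in the well-ordering. By choosing one preimage of each value,
  we see that the well-ordered set $p(L_q)$ is order isomorphic to a subset of
  $\R$. It is therefore countable.

  Now let $t\in S\setminus M$. If $b(t)\neq t$, then there is
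  $q\in Q\cap(b(t),t)$, and $p(t)=p(q)$ by \eqref{eq:b}. If $b(t)=t$, then
  choose $x\in P(t)\cap N$ and $q\in Q\cap(t,x)$, and note that $t\in L_q$.
  Thus $p(S\setminus M)$ is contained in the countable set
  $p(Q)\cup\bigcup_{q\in Q}p(L_q)$.
\end{proof}

Fix such a map $p$. We call the sets $V_x=p^{-1}(\{x\})$, $x\in M$,
\emph{cells}. They form a partition of $T$, and $x\in V_x$. Each cell is convex
by Lemma~\ref{lem:selection}~\ref{sel:ii}, because
$[s,t]\subset[s,x]\cup[x,t]$. The predual will be generated by functions that
jump where two cells touch.

\begin{defn}\label{def:Y}
  Let $c\in T\setminus M$. A component $H$ of $T\setminus\{c\}$ is a \emph{cut}
  with \emph{vertex} $c$ if $p(c)\notin H$ and there is a point
  $a_H\in H\cap M$ with $(c,a_H]\subset V_{a_H}$. For a cut $H$, define
  $f_H\colon M\to\R$ by
  \[
    f_H(x)=\one_H(x)-\one_H(0).
  \]
  Let $Y$ be the closed linear span in $\Lip_0(M)$ of all the functions $f_H$.
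\end{defn}

\noindent
If $f_H(x)\neq f_H(y)$, then $c\in[x,y]$, and so $d(x,y)\geq2h(c)>0$. Thus
$f_H$ is indeed Lipschitz.

\begin{lem}\label{lem:cuts}
  Let $H$ be a cut with vertex $c$.
  \begin{enumerate}
  \item\label{cut:i} We have $\one_H\circ p=\one_H$.
  \item\label{cut:ii} If a closed subtree $S$ contains $c$ and meets $H$, then
    $\one_H\circ\pi_S=\one_H$.
  \item\label{cut:iii} If $H'$ is another cut, then $\one_H\one_{H'}$ is a
    linear combination of $\one_T$, $\one_H$, and $\one_{H'}$.
  \end{enumerate}
\end{lem}

\begin{proof}
  \ref{cut:i}. Suppose that a cell $V$ meets both $H$ and $T\setminus H$. By
  convexity, $V$ contains $[c,u]$ for some $u\in H$. The segments $(c,u]$ and
  $(c,a_H]$ intersect, so $V=V_{a_H}$. Then $p(c)=a_H\in H$, which is excluded.
  Hence $H$ is a union of cells.

  \ref{cut:ii}. Let $x\in T$. If $\pi_Sx\neq c$, then $c\notin[x,\pi_Sx]$, so
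  $x$ and $\pi_Sx$ are in the same component of $T\setminus\{c\}$. If
  $\pi_Sx=c$, then $c\in[x,z]$ for $z\in S\cap H$, so neither $x$ nor $\pi_Sx$
  is in $H$.

  \ref{cut:iii}. Let $c'$ be the vertex of $H'$. If $c=c'$, then $H$ and $H'$
  are equal or disjoint. If $c\neq c'$, choose $L\in\{H,T\setminus H\}$ with
  $c'\notin L$ and $L'\in\{H',T\setminus H'\}$ with $c\notin L'$. A point
  $x\in L\cap L'$ would satisfy both $c\in[x,c']$ and $c'\in[x,c]$, which is
  impossible. Expanding $\one_L\one_{L'}=0$ gives the result.
\end{proof}

The next lemma provides enough cuts to make $Y$ norming.

\begin{lem}\label{lem:separation}
  Let $s,t\in T$ satisfy $d(s,t)>h(s)+h(t)$. Then there is a cut with vertex in
  $(s,t)$ that contains exactly one of $s$ and $t$.
\end{lem}

\begin{proof}
  First, $p$ is not constant on $(s,t)$. Indeed, if its value there were $x$,
  then continuity of $h$ would give $d(s,x)=h(s)$ and $d(t,x)=h(t)$, contrary
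  to the assumption.

  Suppose that $p$ is constant on each component of $(s,t)\setminus M$. If such
  a component has an endpoint $x\in M$, then the constant is $x$, because
  $d(u,p(u))=h(u)\to0$ as $u\to x$. So no component has both endpoints in $M$.
  The set $M\cap(s,t)$ is relatively closed and contains no interval, so it has
  at most one point. But then $p$ is constant on $(s,t)$, which we have just
  excluded. Hence there is a segment $[u,v]\subset(s,t)\setminus M$ with
  $p(u)\neq p(v)$.

  By Lemma~\ref{lem:selection}~\ref{sel:iii}, the cells divide $[u,v]$ into
  countably many intervals, some of which may be single points. There are at
  least two of them. They inherit a linear order from $[u,v]$, and in this
  order every nonempty subset has a supremum. A countable dense linear order
  with distinct first and last elements is isomorphic to
  $\mathbb Q\cap[0,1]$, which does not have this property. Therefore two of the
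  intervals are consecutive. Their common endpoint $c$ belongs to one of them,
  and the other contains $(c,w]$ for some $w\neq c$.

  Let $a=p(w)$ and let $H$ be the component of $T\setminus\{c\}$ containing
  $w$. The convex set $V_a$ contains $w$ but not $c$, so $a\in H$. We also have
  $(c,a]\subset(c,w]\cup[w,a]\subset V_a$. Finally, $[c,p(c)]$ lies in a cell
  other than $V_a$, so it misses $(c,w]$, and hence $p(c)\notin H$. Thus $H$ is
  a cut. Since $c,w\in(s,t)$, it contains exactly one of $s$ and $t$.
\end{proof}

\begin{prop}\label{prop:norming}
  The space $Y$ is norming.
\end{prop}

\begin{proof}
  Let $\mu\in\F(M)$ be supported on a finite set $F\subset M$ with $0\in F$,
  and let $\eps>0$. It is enough to find $g\in Y$ with $\|g\|\leq1+\eps$ and
  $g(\mu)>\|\mu\|-\eps$.

  Let $G$ be the convex hull of $F$, which is a finite union of segments, and
  choose $f_0\in B_{\Lip_0(G)}$ with $f_0(\mu)=\|\mu\|$. Since $\lambda(M)=0$,
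  there are relatively open sets $O\subset G$ of arbitrarily small length that
  contain $G\cap M$. For such a set $O$, put
  \[
    f(t)=\int_{[0,t]\setminus O}f_0'\,d\lambda,\qquad t\in G,
  \]
  where the derivative is taken in the direction away from $0$. Then
  $f\in B_{\Lip_0(G)}$, and $f$ is constant near each point of $G\cap M$. Since
  $|f-f_0|\leq\lambda(O)$, we can fix $O$ so that $f(\mu)>\|\mu\|-\eps$.

  Let $C$ be the closure in $G\times G$ of the set
  \[
    \bigl\{(s,t)\in G\times G\colon f(s)-f(t)>(1+\eps)(h(s)+h(t))\bigr\}.
  \]
  The set $C$ misses the diagonal. Indeed, $(s,s)\in C$ would imply $h(s)=0$,
  but then $f$ is constant near $s$, and so $(s,s)\notin C$. Thus every
  $(s,t)\in C$ satisfies $d(s,t)>0$ and $d(s,t)\geq(1+\eps)(h(s)+h(t))$, and
  consequently $d(s,t)>h(s)+h(t)$. By Lemma~\ref{lem:separation}, there is a
  cut $H$ with vertex in $(s,t)$ and $\one_H(s)\neq\one_H(t)$. The function
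  $\one_H$ is locally constant away from the vertex, so $H$ also separates all
  pairs close to $(s,t)$. Since $C$ is compact, there are cuts
  $H_1,\dots,H_n$, each meeting $G$ and with vertex in $G$, such that every
  pair in $C$ is separated by one of them.

  These cuts generate a finite partition of $G$. If $s$ and $t$ are in the same
  piece $I$, then $(s,t)\notin C$, and so
  \[
    f(s)-(1+\eps)h(s)\leq f(t)+(1+\eps)h(t).
  \]
  Hence $v_I=\sup_{s\in I}\bigl(f(s)-(1+\eps)h(s)\bigr)$ satisfies
  \begin{equation}\label{eq:vI}
    |v_I-f(t)|\leq(1+\eps)h(t)\qquad\text{for all }t\in I.
  \end{equation}
  Define $g\colon M\to\R$ by $g(x)=v_I$, where $I$ is the piece containing
  $\pi_Gx$. By \eqref{eq:vI}, $g=f$ on $G\cap M$. In particular, $g(0)=0$ and
  $g(\mu)=f(\mu)$.

  By Lemma~\ref{lem:cuts}~\ref{cut:ii}, $g(x)$ depends only on
  $\one_{H_1}(x),\dots,\one_{H_n}(x)$, so $g$ is a polynomial in these
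  functions. Lemma~\ref{lem:cuts}~\ref{cut:iii} and $g(0)=0$ now give $g\in Y$.

  To estimate the norm, let $x,y\in M$ and put $s=\pi_Gx$ and $t=\pi_Gy$. If
  $s=t$, then $g(x)=g(y)$. Otherwise, \eqref{eq:vI} and \eqref{eq:gate} give
  \begin{align*}
    |g(x)-g(y)|
    &\leq(1+\eps)h(s)+d(s,t)+(1+\eps)h(t)\\
    &\leq(1+\eps)\bigl(d(x,s)+d(s,t)+d(t,y)\bigr)=(1+\eps)d(x,y).\qedhere
  \end{align*}
\end{proof}

By Proposition~\ref{prop:norming}, the restriction map $R\colon\F(M)\to Y^*$ is
an isometric embedding. To show that it is onto, we first identify the weak$^*$
limits of molecules in $Y^*$.

\begin{lem}\label{lem:points}
  Let $(x_i)_{i\in I}$ be a family in $M$ and let $\UU$ be an ultrafilter on
  $I$ with $\lim_\UU d(x_i,0)<\infty$. There is $x\in M$ such that
  $\lim_\UU\one_H(x_i)=\one_H(x)$ for every cut $H$.
\end{lem}

\begin{proof}
  Let $s$ be given by Lemma~\ref{lem:limit}. By part~\ref{lim:iii} of that
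  lemma,
  \begin{equation}\label{eq:cutlimit}
    \lim_\UU\one_H(x_i)=\one_H(s)
  \end{equation}
  for every cut $H$ whose vertex is not $s$. If \eqref{eq:cutlimit} holds for
  all cuts, then $x=p(s)$ works by Lemma~\ref{lem:cuts}~\ref{cut:i}.

  Otherwise, there is a cut $H_0$ with vertex $s$ such that $x_i\in H_0$ for
  $\UU$-almost all $i$. Put $x=a_{H_0}$ and let $H$ be any cut. Then
  $\lim_\UU\one_H(x_i)=\one_H(u)$ for all $u\in(s,x]$ close enough to $s$.
  Indeed, if the vertex of $H$ is $s$, then $\one_H$ is constant on $H_0$. If
  it is not, then \eqref{eq:cutlimit} holds and $\one_H$ is constant near $s$.
  Since $p(u)=x$, Lemma~\ref{lem:cuts}~\ref{cut:i} gives
  $\one_H(u)=\one_H(x)$.
\end{proof}

\begin{lem}\label{lem:extreme}
  Every extreme point of $B_{Y^*}$ has the form $\beta R(\delta_x-\delta_y)$
  with $\beta\in\R$ and $x,y\in M$.
\end{lem}

\begin{proof}
  We may assume that $Y\neq\{0\}$. The set of molecules is symmetric and norms
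  $\Lip_0(M)$, so $B_{Y^*}$ is the weak$^*$ closed convex hull of its image
  under $R$. Let $\psi$ be an extreme point of $B_{Y^*}$. By Milman's theorem,
  $\psi$ is the weak$^*$ limit of a family $(Rm_{x_i,y_i})_{i\in I}$ along an
  ultrafilter $\UU$.

  Since $\psi\neq0$, there is a cut $H_0$, with vertex $c$, such that
  $\beta:=|\psi(f_{H_0})|>0$. For $\UU$-almost all $i$, we then have
  $|f_{H_0}(x_i)-f_{H_0}(y_i)|=1$, and so $c\in[x_i,y_i]$. It follows that
  \[
    \lim_\UU\bigl(d(x_i,c)+d(c,y_i)\bigr)=\lim_\UU d(x_i,y_i)=1/\beta.
  \]
  Thus Lemma~\ref{lem:points} applies to $(x_i)$ and $(y_i)$, and yields points
  $x$ and $y$ in $M$. For every cut $H$,
  \[
    \psi(f_H)=\lim_\UU\frac{f_H(x_i)-f_H(y_i)}{d(x_i,y_i)}
    =\beta\bigl(f_H(x)-f_H(y)\bigr).
  \]
  Hence $\psi=\beta R(\delta_x-\delta_y)$.
\end{proof}

\begin{prop}\label{prop:predual}
  If $M$ is separably proximinal and $\lambda(M)=0$, then the space $Y$ of
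  Definition~\ref{def:Y} is Asplund, and $R$ is an isometry of $\F(M)$ onto
  $Y^*$.
\end{prop}

\begin{proof}
  Every separable subspace of $Y$ is contained in the closed linear span $Z$ of
  countably many functions $f_{H_n}$. To see that $Y$ is Asplund, it is
  therefore enough to show that $Z^*$ is separable. Choose a closed separable
  subtree $S$ that meets every $H_n$ and contains its vertex. The set
  \[
    N=p(S)=(S\cap M)\cup p(S\setminus M)
  \]
  is separable by Lemma~\ref{lem:selection}~\ref{sel:iii}. By
  Lemma~\ref{lem:cuts}~\ref{cut:i} and~\ref{cut:ii},
  \[
    f_{H_n}(x)=f_{H_n}\bigl(p(\pi_Sx)\bigr)\qquad
    \text{for all $x\in M$ and all $n$}.
  \]
  Hence the set $\{\delta_x|_Z\colon x\in M\}=\{\delta_x|_Z\colon x\in N\}$ is
  norm separable. Every extreme point of $B_{Z^*}$ extends to an extreme point
  of $B_{Y^*}$, so by Lemma~\ref{lem:extreme} it lies in the linear span of
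  this set. By \ref{F:rode}, $Z^*$ is separable.

  The range of $R$ is a norm closed subspace of $Y^*$, and it contains all
  extreme points of $B_{Y^*}$ by Lemma~\ref{lem:extreme}. Since $Y$ is Asplund,
  \ref{F:kmp} shows that $R$ is onto.
\end{proof}

\subsection{Sets of positive length}
The general case follows by applying Proposition~\ref{prop:predual} to the
boundary of each component of $T\setminus M$.

\begin{prop}\label{prop:general}
  If $M$ is separably proximinal, then $\F(M)$ is isometric to
  $L_1(M,\lambda)\oplus_1Y^*$ for some Asplund space $Y$.
\end{prop}

\begin{proof}
  For a component $U$ of $T\setminus M$, put $M_U=\overline U\setminus U$. This
  is a nonempty closed subset of the complete $\R$-tree $\overline U$, and
  $M_U\subset M$. If $x,y\in\overline U$, then $(x,y)\subset U$. So every
  segment contains at most two points of $M_U$, and $\lambda(M_U)=0$. If
  $t\in U$ and $x\in P(t)$, then $[t,x)$ misses $M$, and hence $x\in M_U$. It
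  follows that $M_U$ is separably proximinal in $\overline U$. By
  Proposition~\ref{prop:predual}, $\F(M_U)$ is isometric to $Y_U^*$ for some
  Asplund space $Y_U$.

  Recall Godard's isometry $J$. Consider the following subspaces of
  $L_1(T,\lambda)$:
  \[
    X=J(\F(M)),\qquad
    X_U=\overline{\operatorname{span}}
    \{J(\delta_x-\delta_y)\colon x,y\in M_U\}\subset X.
  \]
  The space $X_U$ is isometric to $\F(M_U)$. Its elements vanish almost
  everywhere outside $U$, because $|J(\delta_x-\delta_y)|=\one_{(x,y)}$ almost
  everywhere.

  Let $x\in M$. The set $[0,x]\setminus M$ is a countable disjoint union of
  intervals $(a_k,b_k)$. Each of them lies in a component $U_k$ of
  $T\setminus M$ and has its endpoints in $M_{U_k}$, so
  $\one_{(a_k,b_k)}\in X_{U_k}$. In $L_1(T,\lambda)$ we have
  \begin{equation}\label{eq:split}
    J\delta_x=\one_{[0,x]\cap M}+\sum_k\one_{(a_k,b_k)}.
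  \end{equation}
  In particular, $\one_{[0,x]\cap M}\in X$. For $t\in T$, we have
  $[0,t]\cap M=[0,x]\cap M$, where $x$ is the last point of $M$ on $[0,t]$. The
  functions $\one_{[0,t]}$ span a dense subspace of $L_1(T,\lambda)$, so it
  follows that $L_1(M,\lambda)\subset X$.

  By \eqref{eq:split}, $L_1(M,\lambda)$ and the spaces $X_U$ together span a
  dense subspace of $X$. They are supported on pairwise disjoint sets, and
  hence
  \[
    X=L_1(M,\lambda)\oplus_1\Bigl(\bigoplus_UX_U\Bigr)_{\ell_1}.
  \]
  The second summand is isometric to the dual of the Asplund space
  $Y=\bigl(\bigoplus_UY_U\bigr)_{c_0}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Our first example concerns
spaces that are not proper and, in general, not ultrametric.

\begin{exmp}
  Let $(l_n)$ be a bounded sequence with $\inf_nl_n>0$, and equip $M=\N$ with
  the metric $d(m,n)=l_m+l_n$ for $m\neq n$. Then $M$ is the set of endpoints
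  of a star with legs of length $l_n$. It is proximinal in this star if and
  only if the centre has a nearest point in $M$. By
  Corollary~\ref{cor:separable}, $\F(M)$ is a dual space if and only if
  $\inf_nl_n$ is attained.
\end{exmp}

The second example shows that length zero is not necessary for duality when $M$
is non-separable.

\begin{exmp}\label{ex:C01}
  Let $T$ be a star with $\mathfrak c$ legs of length $1$, and divide the legs
  into two families of cardinality $\mathfrak c$. Let $M$ consist of the legs
  in the first family and the endpoints of the legs in the second. Then $\F(M)$
  is isometric to
  \[
    \Bigl(\bigoplus_{\mathfrak c}L_1[0,1]\Bigr)_{\ell_1}
    \oplus_1\ell_1(\mathfrak c),
  \]
  which is the classical representation of $C[0,1]^*$.
\end{exmp}

\section{Lipschitz-free spaces over non-separable ultrametric spaces}
\label{sec:ultra}

In this section, $M$ is a complete ultrametric space, so that
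$d(x,z)\leq\max\{d(x,y),d(y,z)\}$ for all $x,y,z\in M$. Every point of a closed
ball in $M$ is a centre of that ball. Hence, if two closed balls intersect,
then the one with the smaller radius is contained in the other. The space $M$
is \emph{spherically complete} if every decreasing sequence of closed balls has
a common point. Open balls lead to the same notion.

\begin{thm}\label{thm:ultra}
  For a complete ultrametric space $M$, the following conditions are
  equivalent:
  \begin{enumerate}
  \item\label{u:i} $\F(M)$ is a dual Banach space;
  \item\label{u:ii} $\F(M)$ is $1$-complemented in $\F(M)^{**}$;
  \item\label{u:iii} $M$ is spherically complete and contains no thick dyadic
    tree of balls.
  \end{enumerate}
\end{thm}

\begin{proof}
  Ultrametric spaces satisfy the four-point condition, so $M$ is isometric to a
  closed subset of a complete $\R$-tree (see \cite{Godard} or
  \cite[Chapter~3]{Evans}). No three distinct points of $M$ satisfy
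  $d(x,z)=d(x,y)+d(y,z)$. Hence every segment contains at most two points of
  $M$, and $\lambda(M)=0$. By Theorem~\ref{thm:main}, both \ref{u:i} and
  \ref{u:ii} are equivalent to $M$ being separably ball-compact. We show that
  the same is true of \ref{u:iii}.

  Assume that $M$ is separably ball-compact. A sequence of balls has a
  countable set of centres, so $M$ is spherically complete. Suppose that
  $(B_\sigma)$ is a thick dyadic tree of balls with all radii at least $r>0$.
  Let $N$ be the separable set associated with the countable set of their
  centres. For every $\xi\in\{0,1\}^\N$, there is a point
  $y_\xi\in N\cap\bigcap_nB_{\xi|n}$. If $\xi\neq\xi'$, then $y_\xi$ and
  $y_{\xi'}$ lie in disjoint balls of radius at least $r$, so
  $d(y_\xi,y_{\xi'})>r$. This contradicts the separability of $N$.

  Conversely, assume \ref{u:iii}, and let $A\subset M$ be nonempty, closed, and
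  separable. Consider a nonempty family of closed balls with centres in $A$ and
  with the finite intersection property, and let $r$ be the infimum of their
  radii. The family is a chain, and its intersection equals the intersection of
  a decreasing sequence of its members. It therefore contains a point $y$. The
  intersection is then $B[y,r]$, and $d(y,A)\leq r$.

  Call such an intersection a \emph{hole} if it misses $A$. In that case
  $r=d(y,A)>0$. Thus a hole equals $B[y,d(y,A)]$ for each of its points $y$,
  and so distinct holes are disjoint.

  \begin{claim}
    There are only countably many holes.
  \end{claim}
  \begin{claimproof}
    Otherwise, for some $\eps>0$ there is an uncountable family $\mathcal W$ of
    holes $B[y,r]$ with $r=d(y,A)\geq\eps$. Let $D$ be a countable dense subset
    of $A$, and let $\mathcal B$ be the countable family of balls $B[a,q]$ with
    $a\in D$ and rational $q>\eps$. If $B[y,r]\in\mathcal W$ and $q>r$ is
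    rational, then $B[y,q]$ meets $D$, and so it belongs to $\mathcal B$.

    Discard from $\mathcal W$ all holes that lie in a ball from $\mathcal B$
    containing only countably many members of $\mathcal W$. This removes only
    countably many holes. Call a ball from $\mathcal B$ \emph{large} if it
    contains one of the remaining holes. Large balls exist, and each of them
    contains uncountably many of the remaining holes.

    Let $B$ be a large ball, and let $B[y_0,r_0]$ and $B[y_1,r_1]$ be two
    distinct remaining holes in $B$. They are disjoint, so there is a rational
    number $q$ with $\max\{r_0,r_1\}<q<d(y_0,y_1)$. Then $B[y_0,q]$ and
    $B[y_1,q]$ are disjoint large balls contained in $B$. Iterating this step
    produces a thick dyadic tree of balls, contrary to \ref{u:iii}.
  \end{claimproof}

  Let $N$ consist of $A$ and one point from each hole. Then $N$ is separable
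  and meets the intersection of every family as above. Hence $M$ is separably
  ball-compact.
\end{proof}

\begin{cor}\label{cor:small}
  Let $M$ be a complete ultrametric space of density less than $\mathfrak c$.
  Then $\F(M)$ is a dual space if and only if it is $1$-complemented in its
  bidual, if and only if $M$ is spherically complete.
\end{cor}

\begin{proof}
  In a spherically complete space, a thick dyadic tree of balls gives rise to a
  uniformly separated set $\{y_\xi\colon\xi\in\{0,1\}^\N\}$ of cardinality
  $\mathfrak c$, as in the proof above. Now apply Theorem~\ref{thm:ultra}.
\end{proof}

The separable case of Corollary~\ref{cor:small} is the main theorem of
\cite{ALO}. Our last example shows that the bound on the density is optimal,
even among bounded uniformly discrete spaces.

\begin{exmp}\label{ex:cantor}
  Let $M=\{0,1\}^\N$, and for $x\neq y$ put
  \[
    d(x,y)=1+2^{-\min\{n\colon x_n\neq y_n\}}.
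  \]
  This is an ultrametric. Its closed balls are the singletons and the sets
  $B_\sigma$ of sequences that begin with a given finite sequence $\sigma$.
  They are all compact in the product topology, so $M$ is spherically complete.
  On the other hand, the balls $B_\sigma$ have radii greater than $1$, and so
  they form a thick dyadic tree. By Theorem~\ref{thm:ultra}, $\F(M)$ is not
  $1$-complemented in its bidual, and it is not a dual space.
\end{exmp}

\begin{thebibliography}{99}

\bibitem{ALO}
T.~A. Abrahamsen, V.~Lima, and A.~Ostrak, \emph{Duality of Lipschitz-free
spaces over ultrametric spaces}, preprint (2025), arXiv:2509.22328.

\bibitem{AGPP}
R.~J. Aliaga, C.~Gartland, C.~Petitjean, and A.~Proch\'azka, \emph{Purely
1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans.
Amer. Math. Soc. \textbf{375} (2022), 3529--3567.

\bibitem{APP}
R.~J. Aliaga, C.~Petitjean, and A.~Proch\'azka, \emph{Embeddings of
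Lipschitz-free spaces into $\ell_1$}, J. Funct. Anal. \textbf{280} (2021),
108916.

\bibitem{BGLMPS1}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a, and
Th.~Schlumprecht, \emph{On the $L$-embeddability of Lipschitz-free spaces in
their biduals}, preprint (2026), arXiv:2610.08616.

\bibitem{BGLMPS2}
B.~M. Braga, C.~Gartland, G.~Lancien, P.~Motakis, E.~Perneck\'a, and
Th.~Schlumprecht, \emph{On complementation and $L$-embedding of Lipschitz-free
spaces in their biduals}, preprint (2026), arXiv:2610.18608.

\bibitem{CHL}
T.~Coulbois, A.~Hilion, and M.~Lustig, \emph{Non-unique ergodicity, observers'
topology and the dual algebraic lamination for $\R$-trees}, Illinois J. Math.
\textbf{51} (2007), 897--911.

\bibitem{CD}
M.~C\'uth and M.~Doucha, \emph{Lipschitz-free spaces over ultrametric spaces},
Mediterr. J. Math. \textbf{13} (2016), 1893--1906.

\bibitem{CK}
M.~C\'uth and O.~F.~K. Kalenda, \emph{Lipschitz-free spaces over separable
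Banach spaces and their complementability in the bidual}, preprint (2026),
arXiv:2610.21818.

\bibitem{CKK}
M.~C\'uth, O.~F.~K. Kalenda, and P.~Kaplick\'y, \emph{Finitely additive
measures and complementability of Lipschitz-free spaces}, Israel J. Math.
\textbf{230} (2019), 409--442.

\bibitem{Dalet}
A.~Dalet, \emph{Free spaces over some proper metric spaces}, Mediterr. J. Math.
\textbf{12} (2015), 973--986.

\bibitem{DU}
J.~Diestel and J.~J. Uhl, Jr., \emph{Vector measures}, Mathematical Surveys,
vol.~15, American Mathematical Society, Providence, RI, 1977.

\bibitem{Evans}
S.~N. Evans, \emph{Probability and real trees}, Lecture Notes in Mathematics,
vol.~1920, Springer, Berlin, 2008.

\bibitem{Godard}
A.~Godard, \emph{Tree metrics and their Lipschitz-free spaces}, Proc. Amer.
Math. Soc. \textbf{138} (2010), 4311--4320.

\bibitem{Godefroy}
G.~Godefroy, \emph{Boundaries of a convex set and interpolation sets}, Math.
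Ann. \textbf{277} (1987), 173--184.

\bibitem{GK}
G.~Godefroy and N.~J. Kalton, \emph{The ball topology and its applications},
Banach space theory (Iowa City, IA, 1987), Contemp. Math., vol.~85, American
Mathematical Society, Providence, RI, 1989, pp.~195--237.

\bibitem{HWW}
P.~Harmand, D.~Werner, and W.~Werner, \emph{$M$-ideals in Banach spaces and
Banach algebras}, Lecture Notes in Mathematics, vol.~1547, Springer, Berlin,
1993.

\bibitem{Kechris}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in
Mathematics, vol.~156, Springer, New York, 1995.

\bibitem{Rode}
G.~Rod\'e, \emph{Superkonvexit\"at und schwache Kompaktheit}, Arch. Math.
(Basel) \textbf{36} (1981), 62--72.

\bibitem{Villani}
C.~Villani, \emph{Optimal transport: old and new}, Grundlehren der
mathematischen Wissenschaften, vol.~338, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
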